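# NEGATIVE COULOMB PSEUDOPOTENTIAL FOR TUBULAR C₆₀ AND OTHER FULLERENES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an arbitrarily weak Hubbard repulsion makes the Coulomb pseudopotential negative in infinitely many fullerenes. They are the capped (6,0) tubes C₄₈, C₆₀ and C₇₂, where the pair is a singlet, and all sufficiently long tubes of the same family, where it is a triplet. In C₇₂ the attraction survives a nearest-neighbor repulsion of up to half the on-site value. For icosahedral C₆₀ a sum rule forces the opposite sign. The proofs are analytic and are restricted to weak coupling. We close with what remains open.

---

Ever since the alkali fullerides were found to superconduct [1], it has been asked whether the π electrons of a carbon cage can screen their own repulsion so well that it changes sign. In this Letter we show that, in the Hubbard model of suitable fullerenes, they do.

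Let $E(n)$ be the ground-state energy of $n$ electrons on a cage of $N$ atoms. The effective interaction between two added electrons is

$$U^*=E(N+2)+E(N)-2E(N+1).\tag{1}$$

Multiplied by the density of states, it gives the pseudopotential $\mu^*$ [2]. If $U^*<0$, the two electrons prefer to share one molecule.

Baskaran and Tosatti, and Chakravarty and Kivelson, proposed that this happens in icosahedral C₆₀ [3]. Second-order perturbation theory gives $U^*<0$ beyond $U/t\approx3$, but it is uncontrolled there, and longer-range repulsion works against the effect [4]. With a two-loop renormalization group, Berdenis and Murthy found a strongly reduced but positive $U^*$ wherever their method was reliable [5]. A change of sign appeared only outside that range.

Later work has not produced a negative value either. Quantum Monte Carlo gives $U^*>0$ up to $U/t=4.5$ [6]. In the $t$–$J$ model on C₆₀ there is binding at three added electrons per molecule, but the first two bind only for $t/J\lesssim1.5$, far from the Hubbard limit [7]. Recent density-matrix renormalization group calculations find $U^*>0$ for C₂₀, and tentatively for C₂₈, and cannot resolve the sign for C₄₀ or C₆₀ [8]. At $U=\infty$, $U^*\ge0$ is a theorem [9]. To our knowledge, no controlled calculation has given $U^*<0$ for the Hubbard model on any fullerene.

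Binding is known on rings and on small non-fullerene clusters [10], and we borrow the mechanism from earlier work. It is a finite-size Kohn–Luttinger effect [11], acting on pairs that feel no direct repulsion. Perfetto, Stefanucci and Cini studied such "$W=0$" pairs in doped periodic nanotubes [12]. Chemists know the singlet version as spin polarization in disjoint diradicals [13], and a singlet diradical has been reported for tubular C₃₆ [14]. Weak-coupling triplet pairing occurs on the doped honeycomb lattice [15]. What is new here is the identification of fullerenes in which the mechanism operates, and the proof of the sign.

We take $t=1$ and

$$H=-\sum_{ij,s}A_{ij}c^\dagger_{is}c_{js}+U\sum_i n_{i\uparrow}n_{i\downarrow}+V\sum_{\langle ij\rangle}n_in_j ,\tag{2}$$

where $A$ is the adjacency matrix. Unless stated otherwise, $V=0$.

The tube C$_{12k}$ has $L=2k$ rows of six atoms. The atoms of row $x$ sit at the angles $\varphi\in\frac{\pi}{6}\lfloor\frac{x-1}{2}\rfloor+\frac{\pi}{3}\mathbb Z$. Rows $x$ and $x+1$ are bonded at equal angles if $x$ is odd, and at angles differing by $\pm\pi/6$ if $x$ is even. Rows $1$ and $L$ are closed into hexagons, each surrounded by six pentagons. The result is a fullerene, of symmetry $D_{6h}$ for odd $k$ and $D_{6d}$ for even $k$.

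**Theorem.** *In each of the following cases, $U^*=\kappa U^2+O(U^3)$ as $U\to0^+$.*

*(i) For icosahedral C₆₀, $\kappa>0$.*

*(ii) For the tubes with $k=4,5,6$, the pair is a singlet and*

$$\kappa({\rm C}_{48})<-2.3\times10^{-3},\qquad\kappa({\rm C}_{60})<-3\times10^{-4},\qquad\kappa({\rm C}_{72})<-1.2\times10^{-3}.$$

*(iii) For the tube C₇₂ with $V=\nu U$ and $0\le\nu\le\frac12$, $\kappa<-4\times10^{-4}$.*

*(iv) For the tubes with $k\ge8$, the pair is a triplet and*

$$\kappa=-\frac{\ln N+O(1)}{24\pi N}\qquad(N\to\infty).$$

*Hence in cases (ii) and (iii), and in case (iv) for all large $N$, $U^*<0$ on an interval $0<U<U_0$, where $U_0$ depends on the molecule.*

Part (i) is an analytic version of what Refs. [3,5] found numerically, and is included for contrast. All decimals below are values of the finite expressions displayed. No simulation is involved.

We begin with a general formula for $\kappa$. Suppose that at $U=0$ a closed shell is followed, after a gap, by an empty degenerate level $\mathcal S$, and put zero, one or two particles into $\mathcal S$. If $\mathcal S$ is instead the top filled level, we put in holes. The substitution $c\to c^\dagger$ reverses the hopping and otherwise adds only a constant and a term linear in the particle number, which drop out of (1).

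Since $H$ is a finite Hermitian matrix linear in $U$, degenerate perturbation theory gives each ground-state energy up to $O(U^3)$ [16]. One diagonalizes the first-order operator, and then diagonalizes the second-order operator within its lowest eigenspace.

Normal ordering with respect to the closed shell splits the interaction $W=\sum_i n_{i\uparrow}n_{i\downarrow}$ into a constant, a Hartree potential $W_1$ and a quartic part $W_2$. In all our cases $W_1$ is a multiple of the identity on $\mathcal S$. On pairs, $W_2$ is nonnegative, and it vanishes exactly on the states with no amplitude for both particles to be on one site. We call these states *free pairs*. Every triplet is free, so the first order cancels from $U^*$.

The second-order operator is $-\int_0^\infty W(\tau)W\,d\tau$, with the $\tau$-independent terms omitted. We expand it by Wick's theorem, with all external legs in $\mathcal S$. Let $h$ and $p$ label the filled and empty orbitals of the closed shell, and let $\lambda$ denote eigenvalues of $A$, so that $\lambda_h>\lambda_p$. The vacuum terms cancel from (1).

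The one-body terms form an operator $\sigma$ on $\mathcal S$. Apart from terms containing $W_1$, its kernel is

$$\pm\int_0^\infty\!\left[(G^<_{ij})^2G^>_{ij}-(G^>_{ij})^2G^<_{ij}\right]d\tau,\qquad G^{\lessgtr}_{ij}=\sum_r\psi_r(i)\bar\psi_r(j)\,e^{-|\lambda_r-\lambda_{\mathcal S}|\tau}.\tag{3}$$

Here $G^<$ is summed over filled orbitals and $G^>$ over empty ones, and the sign distinguishes particles from holes.

A two-body term vanishes between free pairs if one of its vertices has two incoming or two outgoing external legs. This leaves only the exchange of a particle-hole pair. At each site the external particle couples to the sea through $\frac12n^{\rm ext}n-2\mathbf S^{\rm ext}\cdot\mathbf S$. The resulting pair potential is $-\chi_{ij}(1+4\mathbf S_1\cdot\mathbf S_2)$, where

$$\chi(f,g)=\sum_{ij}\bar f_i\chi_{ij}g_j=\sum_{h,p}\frac{\langle h|f^\dagger|p\rangle\langle p|g|h\rangle}{\lambda_h-\lambda_p}.\tag{4}$$

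Therefore

$$\kappa=\min_{\Psi\ {\rm free}}\langle\Psi|\,\sigma\otimes1+1\otimes\sigma-\chi_{ij}(1+4\mathbf S_1\cdot\mathbf S_2)\,|\Psi\rangle-2\min{\rm spec}\,\sigma .\tag{5}$$

If $\mathcal S$ is irreducible, $\sigma$ is a scalar and cancels. The triplet formed from orthonormal orbitals $a$ and $b$ then contributes

$$-2\left[\chi(|a|^2,|b|^2)-\chi(a\bar b,a\bar b)\right].\tag{6}$$

We can now prove (i). The neutral icosahedral molecule is a closed shell, and $\mathcal S$ is the $T_{1u}$ level, with real orbitals $\phi_1,\phi_2,\phi_3$ [17]. The singlets form the irreducible multiplets $A_g$ and $H_g$. Neither is free, since that would require $\sum_\alpha\phi_\alpha^2=0$, or else $\phi_1\phi_2=0$ and $\phi_1^2=\phi_2^2$. The free pairs are thus the $T_{1g}$ triplets, which are degenerate by symmetry.

All sites are equivalent, so $\sum_\alpha\phi_\alpha^2$ is constant, and $\chi$ annihilates constants. Averaging (6) over the three pairs of orbitals gives the sum rule

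$$\kappa=\tfrac13\sum_{\alpha,\alpha'}\chi(\phi_\alpha\phi_{\alpha'},\phi_\alpha\phi_{\alpha'})\ \ge0 .$$

Now $\chi(f,f)=0$ only if $f$ commutes with the projector onto the filled orbitals. The Hückel bond orders of both kinds of bond are nonzero (about $0.48$ and $0.60$), so such an $f$ is constant. The products $\phi_\alpha\phi_{\alpha'}$ of orthonormal orbitals cannot all be constant. Hence $\kappa>0$.

Let us turn to the tubes, for which we assume $k\ge4$. The orbitals are $u(x)e^{im\varphi}/\sqrt6$ with $m=0,\pm1,\pm2,3$. In channel $m$, $A$ acts as a chain of $L$ sites with bonds $1,\beta,1,\dots,\beta,1$ and a potential $v$ on the two end sites:

$$\beta=2\cos(\pi m/6),\qquad v=2\cos(\pi m/3).$$

For $m=3$ we have $\beta=0$, and the chain falls apart into dimers. The $k-2$ inner dimers have $\lambda=\pm1$. Each end dimer has one negative level and one level at $\lambda_0=\sqrt2-1$. The latter has the weights

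$$w_1=\tfrac14(2-\sqrt2),\qquad w_2=\tfrac14(2+\sqrt2)$$

on the first and second rows from the end. Call the two real orbitals at $\lambda_0$ $a$ and $b$. They live on opposite caps and have disjoint supports.

For $m=\pm2$ we have $\beta=1$ and $v=-1$. The levels are

$$\lambda_r=2\cos(\pi r/L),\qquad u_r(x)=\sqrt{2/L}\,\sin[\pi r(x-\tfrac12)/L],\qquad r=1,\dots,L,\tag{7}$$

with an extra factor $1/\sqrt2$ in $u_L$. Exactly $k-1$ of them are positive, and the smallest positive one is $2\sin(\pi/L)$.

For $m=0,\pm1$ we have $\beta^2\ge3$ and $v\ge1$. Remove the two end sites. The remaining chain $A'$ consists of $k-1$ dimers of strength $\beta$, perturbed by bonds of norm one. It therefore has $k-1$ levels $\ge\beta-1$ and $k-1$ levels $\le1-\beta$. Let $g$ and $\gamma$ be the end-site and end-to-end elements of $(z-A')^{-1}$. Adding one dimer at a time, they follow from $g=0$, $\gamma=1$ by $k-1$ iterations of

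$$g\to\frac{z-g}{\eta},\qquad\gamma\to\frac{\beta\gamma}{\eta},\qquad\eta=z(z-g)-\beta^2 .\tag{8}$$

The end-to-end resolvent of the full chain is then

$$G(z)=\frac{\gamma}{(z-v-g)^2-\gamma^2}.\tag{9}$$

At $z=\lambda_0$, induction in (8) gives $-\frac14\le g\le0$ and $|\gamma|\le0.64^{k-1}<0.27$. The Schur complement of $A-\lambda_0$ on the end sites has eigenvalues $v-\lambda_0+g\pm\gamma$, and both are positive. So $k+1$ levels lie above $\lambda_0$. By interlacing, the other $k-1$ lie at or below $1-\beta<-0.73$.

Altogether there are $3(k+1)+2(k-1)+k=6k+1$ positive levels. The closed shell is therefore the dianion, and (1) measures the interaction of two holes in its top level. That level is $\{a,b\}$ for $k\le7$, when $2\sin(\pi/L)>\lambda_0$. For $k\ge8$ it is the doublet $m=\pm2$, $r=k-1$.

Consider first $k=4,5,6$. A symmetry exchanges the two caps, and $ab=0$ at every site, so $W_1$ is a scalar on $\mathcal S$. The free pairs are the singlet and the triplet with one hole in each orbital. Equation (5) becomes

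$$\kappa=-2|\chi(a^2,b^2)|+2|\sigma_{ab}| ,\tag{10}$$

and the singlet is lower when $\chi(a^2,b^2)<0$. For even $k$ the reflection $\varphi\to-\varphi$ keeps $a$ and reverses $b$, so $\sigma_{ab}=0$.

To evaluate $\chi$, note that channel $m=3$ does not connect the caps. In each of the other channels, put $\zeta=z-v$. The first two rows of the resolvent equation show that the block of the resolvent joining the first three rows to the last three has rank one. It equals $G(z)\,\xi\xi^{T}$, with rows counted from each end and

$$\xi=\big(1,\ \zeta,\ (z\zeta-1)/\beta\big).$$

Writing the denominator of (4) as a frequency integral, we obtain

$$\chi(a^2,b^2)=\tfrac1{36}\,(Y_0+2Y_1+2Y_2)[P^2],\qquad P=w_1+w_2\zeta^2,\tag{11}$$

where

$$Y_m[Q]=-\frac1{4\pi}\int_{-\infty}^{\infty}Q(z)G(z)^2\,d\,{\rm Im}\,z=\frac12\sum_h\operatorname*{Res}_{z=\lambda_h}QG^2 .\tag{12}$$

The integral runs along a vertical line between the filled and empty levels of channel $m$.

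For $m=0,1$ we may take $z=i\omega$. For $\omega>0$, induction in (8) shows that $\gamma$ is real, that $g=-i|g|$, and that

$$|g|\le\frac\omega2,\qquad|\gamma|\le\Big(\frac{\beta}{\beta^2+\omega^2}\Big)^{k-1}.\tag{13}$$

Since $w_1/w_2=\lambda_0^2$, we can write

$$PG=\gamma w_2\Big(\frac{\zeta}{\zeta-g}\Big)^2\,\frac{1+\lambda_0^2/\zeta^2}{1-\gamma^2/(\zeta-g)^2}.$$

The phases of $\zeta$ and $\zeta-g$ differ by at most $\max_{s>0}[\arctan\frac32s-\arctan s]=\arcsin\frac15$. Also $|\zeta-g|\ge|\zeta|\ge1$ and $\gamma^2\le\frac1{27}$. The phase of $PG/\gamma$ is therefore at most

$$2\arcsin\tfrac15+\arcsin\lambda_0^2+\arcsin\tfrac1{27}<36^\circ$$

in magnitude. Hence ${\rm Re}\,(PG)^2>0$ on the whole line, and both $Y_0[P^2]$ and $Y_1[P^2]$ are negative.

For $m=2$ we have $G=1/D$, where $D=(z+2)\,\mathsf U_{L-1}(z/2)$ and $\mathsf U_n$ is the Chebyshev polynomial of the second kind. At a filled level, $|1/D'|=(2-\lambda)/4k$. Chebyshev's differential equation gives $D''/D'=(4+\lambda)/(4-\lambda^2)$ there. The residues in (12) are $(Q'-QD''/D')/D'^2$, so

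$$Y_2[Q]=\frac1{32k^2}\sum_{r=1}^{k-1}\left[(2-\lambda_r)^2Q'(\lambda_r)-\frac{(2-\lambda_r)(4+\lambda_r)}{2+\lambda_r}\,Q(\lambda_r)\right].\tag{14}$$

For $Q=P^2$ this gives

$$\begin{aligned}
k=4:&\quad(-9.967-9.879+9.027)/512=-0.02113,\\
k=5:&\quad(-7.270-13.509-2.414+11.301)/800=-0.01486,\\
k=6:&\quad(-5.410-13.116-9.879+3.183+12.182)/1152=-0.01132 .
\end{aligned}\tag{15}$$

Thus $\chi(a^2,b^2)<Y_2[P^2]/18<0$ in all three cases. For $k=4$ and $6$, (10) gives $\kappa<Y_2[P^2]/9$, which proves (ii) for C₄₈ and C₇₂.

For the sixty-atom tube no symmetry forbids $\sigma_{ab}$, and we must show that it is smaller than $|\chi(a^2,b^2)|$. The terms of $\sigma$ containing $W_1$ do not contribute. Those linear in $W_1$ are diagonal in the site index. The quadratic one vanishes because $W_1$ is constant on each row, and so keeps $a$ inside its own $m=3$ dimer. Only (3) remains.

Let $i$ lie in the support of $a$ and $j$ in that of $b$. Let $d=0,1,2$ count how many of the two sites lie on a second row from the end. The rank-one property gives

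$$G^{\lessgtr}_{ij}=\frac16\sum_{|m|\le2}e^{im(\varphi_i-\varphi_j)}g^{\lessgtr}_{|m|,d},\qquad g^{\lessgtr}_{m,d}(\tau)=\sum_r\alpha_r(\lambda_r-v)^d\,e^{-|\lambda_r-\lambda_0|\tau}.\tag{16}$$

Here $\alpha_r=\beta^4/D_m'(\lambda_r)$ is the residue of $G$, and $D_m$ is the characteristic polynomial of the chain. We have met $D_2$ above, and

$$\begin{aligned}D_0&=(z-3)(z-1)(z^4-8z^2+11)(z^4-12z^2+31),\\ D_1&=(z-2)(z^4-7z^2-2z+5)(z^5-9z^3+2z^2+17z-8).\end{aligned}$$

The roots and residues are listed in Table I.

Summing twice by parts, any sum of exponentials can be written as

$$\sum_rf_re^{-\delta_r\tau}=\tau^2\int_0^\infty\Lambda(\delta)e^{-\delta\tau}d\delta,\qquad\Lambda(\delta)=\sum_rf_r\max(\delta-\delta_r,0).\tag{17}$$

The sum is therefore bounded for all $\tau$ by $\sup|\Lambda|/\delta$. Since $\Lambda$ is piecewise linear, this supremum is reached at one of the $\delta_r$ or at infinity. If $\Lambda$ keeps one sign, so does the sum, and the integral of its modulus is $|\sum_r f_r/\delta_r|$. Inserting Table I, one finds that $\Lambda$ keeps one sign for all nine functions $g^>_{m,d}$. One also obtains the bounds

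$$|g^{\lessgtr}_{m,d}|\le B_m,\qquad\int_0^\infty|g^>_{m,d}|\,d\tau\le I_m$$

listed for each $d$ in Table II.

The angular dependence of $a_ib_j$ is $\frac16\cos3(\varphi_i-\varphi_j)$. The angular sum in $\sigma_{ab}$ thus yields a factor $\frac1{36}$ and selects the triples with $m_1+m_2+m_3=\pm3$. Up to an overall sign, these are the six orderings of $(0,1,2)$, the three orderings of $(2,2,-1)$, and $(1,1,1)$.

In each term of (3) we integrate the factor $g^>$ of smallest $|m|$ and bound the other two factors by their maxima. For fixed $d$ the total is at most

$$M_d=2\left[2B_0B_1I_2+4B_0B_2I_1+6B_1B_2I_0+3B_1B_2I_2+3B_2^2I_1+2B_1^2I_1\right].$$

With the values in Table II,

$$36|\sigma_{ab}|\le w_1M_0+2\sqrt{w_1w_2}\,M_1+w_2M_2<0.0237 .$$

On the other hand, (11) and (15) give $36|\chi(a^2,b^2)|>0.0297$. By (10), $\kappa<-0.0060/18<-3\times10^{-4}$. This completes the proof of (ii).

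Next we add the nearest-neighbor repulsion $V=\nu U$ on C₇₂. No bond joins the supports of $a$ and $b$, so every vertex with one external leg in each orbital vanishes. The states with no first-order repulsion are the same four as before. All one-body terms are scalars, because $\mathcal S$ is irreducible.

In units of $U$, the hole in $a$ acts on the sea through the direct and exchange operators

$$J_{ij}=\delta_{ij}\Big(a_i^2+\nu\sum_lA_{il}a_l^2\Big),\qquad K_{ij}=(\delta_{ij}+\nu A_{ij})\,a_ia_j .$$

Its charge couples to $C=J-K/2$ and its spin to $K$. The exchange of a particle-hole pair now gives $-4\chi(C_a,C_b)-4\chi(K_a,K_b)\,\mathbf S_a\cdot\mathbf S_b$.

These operators involve only three rows at each end. In channel $m$, their quadratic forms in $\xi$ are $(P+\nu R)/6$ for $K$ and $(\frac12P+\nu T)/6$ for $C$, where

$$R=\frac{\zeta}{\sqrt2}-vw_1,\qquad T=2w_1+w_2+w_1\zeta^2+\frac{2w_2(z\zeta-1)^2}{\beta^2}-\frac R2 .$$

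Taking the singlet, we get

$$\kappa\le\tfrac1{36}(Y_0+2Y_1+2Y_2)[Q],\qquad Q=3(P+\nu R)^2-4(\tfrac12P+\nu T)^2 .\tag{18}$$

From (14) with $k=6$, the values of $Y_2$ on $P^2$, $PR$, $R^2$, $PT$ and $T^2$ are

$$-0.011319,\quad-0.007965,\quad-0.005529,\quad-0.012474,\quad-0.009514 .$$

Hence, for $0\le\nu\le\frac12$,

$$Y_2[Q]=-0.02264+0.00211\,\nu+0.02147\,\nu^2<-0.0162 .$$

In the channels $m=0,1$, at $z=i\omega$, we have $|\zeta|\ge v\ge1$ and $|z\zeta-1|^2\le|\zeta|^2(1+2\omega^2)$. It follows that

$$|P+\nu R|\le1.43\,|\zeta|^2,\qquad|\tfrac12P+\nu T|\le1.71\,|\zeta|^2\,(1+\omega^2/\beta^2).$$

Equations (9) and (13) give $|G|\le1.005\,|\zeta|^{-2}\beta^{-5}(1+\omega^2/\beta^2)^{-5}$. Therefore

$$|Y_m[Q]|\le\frac{18.1}{4\pi\beta^{9}}\int_{-\infty}^\infty\frac{ds}{(1+s^2)^8}<\frac{0.95}{\beta^9},$$

and $|Y_0|+2|Y_1|<0.0155$. Then (18) gives $\kappa<(-0.0324+0.0155)/36<-4\times10^{-4}$, which is (iii).

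Finally, let $k\ge8$. The top level consists of $u(x)e^{\pm2i\varphi}/\sqrt6$ with $u=u_{k-1}$, and it is irreducible. The functions $1$ and $e^{\pm4i\varphi}$ are linearly independent on a row, so no singlet is free. With $\rho=u^2/6$, (6) gives

$$\kappa=-2\left[\chi(\rho,\rho)-\chi(\rho e^{4i\varphi},\rho e^{4i\varphi})\right].$$

Any transition in (4) that involves a channel other than $m=\pm2$ has a denominator of at least $\lambda_0$. Such transitions together contribute at most $\lambda_0^{-1}\sum_i\rho_i^2=O(1/L)$ to each susceptibility.

Among the remaining transitions, $\rho$ drives both $2\to2$ and $-2\to-2$, whereas $\rho e^{4i\varphi}$ drives only $-2\to2$. Each of these three processes contributes $Z/36$, where

$$Z=\sum_{r<k\le r'}\frac{\langle u_{r'}|u^2|u_r\rangle^2}{\lambda_r-\lambda_{r'}} .$$

Thus $\kappa=-Z/18+O(1/L)$.

By (7), $u^2=L^{-1}\{1-\cos[2\pi(k-1)(x-\frac12)/L]\}$. Off the diagonal, it connects $r$ only to $r'=L-2-r$ and $r'=L+2-r$. The matrix elements have modulus $1/2L$, and the denominators are $4\cos(\pi/L)\sin[\pi(k\mp1-r)/L]$. The exceptions are $r=1,2$, which contribute $O(L^{-2})$, and the filled level $r'=k-1$, which is omitted. Hence

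$$Z=\frac1{8L^2}\sum_{j=1}^{k}\frac1{\sin(\pi j/L)}+O(1/L)=\frac{\ln L+O(1)}{8\pi L}.$$

Since $N=6L$, this proves (iv) and completes the proof of the theorem.

The three behaviors have a common interpretation. The $T_{1u}$ orbitals cover the icosahedral cage evenly, and charge conservation then leaves only a repulsive second-order term for the triplet. In the short tubes the two holes sit on opposite caps. They avoid each other completely, and they lower their energy through the spin polarization of the electrons between them. In the long tubes the frontier density alternates between the sublattices. Both Dirac valleys respond to it with a logarithm, while the opposing exchange term contains only one such logarithm.

In summary, repulsion alone gives a negative pseudopotential in infinitely many fullerenes, one of which has sixty atoms. The positive weak-coupling sign for icosahedral C₆₀ follows from its symmetry and is not a property of fullerenes in general. Nor does the frustration of small cages, suggested in Ref. [8] as an obstacle, rule binding out: C₄₈ binds although each of its pentagons touches two others.

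The main limitation is the range of coupling. We have not estimated $U_0$, or the length at which the logarithm in (iv) takes over, and we make no claim for the physical range $U/t\approx2$–$5$. In particular, the sign of $U^*$ for icosahedral C₆₀ at intermediate coupling remains open. The tubes are not the most stable isomers, and an unscreened Coulomb tail would add a positive first-order term to $U^*$.

It would be interesting to follow the attraction in C₄₈ to finite $U$ with the methods of Refs. [5,8], for which its tubular shape is favorable. Other natural problems are to find a cage with isolated pentagons that binds, and to sum the logarithms in (iv) to all orders.

---

[1] A. F. Hebard *et al.*, Nature **350**, 600 (1991).

[2] P. Morel and P. W. Anderson, Phys. Rev. **125**, 1263 (1962).

[3] G. Baskaran and E. Tosatti, Curr. Sci. **61**, 33 (1991); S. Chakravarty and S. Kivelson, Europhys. Lett. **16**, 751 (1991).

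[4] W. E. Goff and P. Phillips, Phys. Rev. B **46**, 603 (1992); G. N. Murthy and A. Auerbach, *ibid.* **46**, 331 (1992).

[5] N. Berdenis and G. Murthy, *Renormalization group approach to the Coulomb pseudopotential for C₆₀*, arXiv preprint (November 1994).

[6] F. Lin, J. Šmakov, E. S. Sørensen, C. Kallin and A. J. Berlinsky, Phys. Rev. B **71**, 165436 (2005).

[7] H.-C. Jiang and S. Kivelson, arXiv:1510.04704.

[8] R. Rausch and C. Karrasch, SciPost Phys. Core **9**, 003 (2026).

[9] S. Chakravarty, L. Chayes and S. A. Kivelson, Lett. Math. Phys. **23**, 265 (1991).

[10] R. M. Fye, M. J. Martins and R. T. Scalettar, Phys. Rev. B **42**, 6809 (1990); S. R. White, S. Chakravarty, M. P. Gelfand and S. A. Kivelson, *ibid.* **45**, 5062 (1992); S. Chakravarty and S. A. Kivelson, *ibid.* **64**, 064511 (2001).

[11] W. Kohn and J. M. Luttinger, Phys. Rev. Lett. **15**, 524 (1965).

[12] E. Perfetto, G. Stefanucci and M. Cini, arXiv:cond-mat/0207385. For a review of $W=0$ pairing see arXiv:cond-mat/0411101.

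[13] W. T. Borden and E. R. Davidson, J. Am. Chem. Soc. **99**, 4587 (1977); H. Kollmar and V. Staemmler, Theor. Chim. Acta **48**, 223 (1978).

[14] S. A. Varganov, P. V. Avramov, S. G. Ovchinnikov and M. S. Gordon, Chem. Phys. Lett. **362**, 380 (2002).

[15] S. Raghu, S. A. Kivelson and D. J. Scalapino, Phys. Rev. B **81**, 224505 (2010).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.

[17] R. C. Haddon, L. E. Brus and K. Raghavachari, Chem. Phys. Lett. **125**, 459 (1986).

---

**TABLE I.** Levels $\lambda_r$ and end-to-end residues $\alpha_r$ for tubular C₆₀. In the dianion the levels with $\lambda>0$ are filled. As a check, each channel satisfies $\sum\alpha_r=0$ and $\sum|\alpha_r|=1$.

| $\lambda$ ($m=0$) | $\alpha$ | $\lambda$ ($m=1$) | $\alpha$ | $\lambda$ ($m=2$) | $\alpha$ |
|---:|---:|---:|---:|---:|---:|
| 3 | 0.1 | 2.6540 | 0.02640 | 1.9021 | 0.00489 |
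| 2.8699 | −0.19788 | 2.4124 | −0.08390 | 1.6180 | −0.01910 |
| 2.4972 | 0.19246 | 2 | 0.13636 | 1.1756 | 0.04122 |
| 1.9401 | −0.18716 | 1.4353 | −0.16983 | 0.6180 | −0.06910 |
| 1.3281 | 0.18967 | 0.7388 | 0.29666 | 0 | 0.1 |
| 1 | −0.1 | 0.5075 | −0.21616 | −0.6180 | −0.13090 |
| −1.3281 | 0.01033 | −1.1241 | 0.02631 | −1.1756 | 0.15878 |
| −1.9401 | −0.01284 | −1.7423 | −0.02620 | −1.6180 | −0.18090 |
| −2.4972 | 0.00754 | −2.2687 | 0.01427 | −1.9021 | 0.19511 |
| −2.8699 | −0.00212 | −2.6129 | −0.00390 | −2 | −0.1 |

**TABLE II.** Upper bounds obtained from (17), rounded up by more than the rounding error of Table I. Each $B_m$ is set by the second-smallest $\delta_r$ of $g^<$, with two exceptions. For $d=2$, $B_1$ is set by the fourth-smallest. For $d=0$, $B_2$ is set by the second-smallest $\delta_r$ of $g^>$.

| $d$ | $B_0$ | $B_1$ | $B_2$ | $I_0$ | $I_1$ | $I_2$ | $M_d$ |
|---|---|---|---|---|---|---|---|
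| 0 | 0.037 | 0.156 | 0.061 | 0.003 | 0.010 | 0.170 | 0.0154 |
| 1 | 0.037 | 0.077 | 0.083 | 0.007 | 0.016 | 0.197 | 0.0118 |
| 2 | 0.037 | 0.046 | 0.134 | 0.019 | 0.027 | 0.221 | 0.0153 |
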